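# Sharp Riemannian bounds for the convergence of Lagrangian submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chassé proved that the Hausdorff distance between uniformly tame Lagrangian submanifolds of bounded curvature is at most $C\sqrt d$, where $d$ is their Hofer, spectral or shadow distance. We find the optimal form of this estimate. In dimension $n$, an $L^p$ bound on the second fundamental form with $p>n$ suffices, without tameness. The optimal exponent is $(2p-n)/(3p-n)$. For $p=\infty$ it equals $2/3$, and we also find the optimal constant. For almost calibrated exact Lagrangian submanifolds, we prove a sharp square-root estimate with no curvature bound. Finally, Hofer convergence need not imply Hausdorff convergence when $p=n$, nor when $n\ge2$ and only the mean curvature is bounded.

## I. Introduction and main results

A Hamiltonian isotopy of very small energy can move a Lagrangian submanifold a long way, provided it is allowed to fold it. Cornea conjectured that a curvature bound prevents this. Chassé [Ch1] proved the conjecture on surfaces, and in all dimensions under a tameness assumption which keeps distinct sheets of the submanifold apart. This paper asks how weak the Riemannian bound can be, and what rate of convergence it yields.

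### I.a. Some notation and definitions

**Riemannian bounds.** Let $(M^{2n},\omega)$ be a connected symplectic manifold with a compatible almost complex structure $J$. The metric $g_J$ gives a distance $d_M$ and a Hausdorff distance $\delta_H$. We assume that every point is the centre of a Darboux chart $B(r_0)\subset\mathbb C^n$ in which $J(0)=i$, with $r_0$ and the $C^2$ norm of $J$ controlled uniformly. This is automatic if $M$ is closed or $J$ is cylindrical at infinity. The symbol $B(r)$ always denotes a ball about the origin of such a chart.

Lagrangian submanifolds are closed, connected and embedded. Write $B_L$ for the second fundamental form and $H_L$ for the mean curvature. Set
$$|B_L|=\max_{|v|=1}|B_L(v,v)|,\qquad \|B_L\|_p=\sup_{y\in L}\|B_L\|_{L^p(\{d_L(y,\cdot)\le1\})},$$
where $d_L$ is the intrinsic distance. Given a collection $\mathscr L^\star$ of Lagrangian submanifolds, let
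$$\mathscr L^\star_{p,\Lambda}=\{L\in\mathscr L^\star:\|B_L\|_p\le\Lambda\}.$$
This condition bounds neither the volume nor the number of sheets in a ball. By contrast, $L$ is *$\varepsilon$-tame* if $d_M\ge\varepsilon\min\{1,d_L\}$ on $L\times L$.

**$J$-adapted metrics.** We use the definition of [Ch1]. A *polygon* is a $J$-holomorphic map of finite area from a disk with finitely many boundary punctures. Its sides lie on a given list of Lagrangian submanifolds, and each entry of the list carries at most one side.

Let $\mathscr F\subseteq\mathscr L^\star$. A pseudometric $d^{\mathscr F}$ is *$J$-adapted* if, given $L,L'$ and $\delta>0$, one can find $F_1,\dots,F_m\in\mathscr F$ for which the following holds. After any sufficiently small Hamiltonian perturbations making $L,L',F_1,\dots,F_m$ pairwise transverse, each point of $L$ lying on none of the others belongs to the $L$-side of a nonconstant polygon for this list, of area at most $d^{\mathscr F}(L,L')+\delta$.

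For two families $\mathscr F,\mathscr F'$, put
$$N=\overline{\bigcup_{F\in\mathscr F}F},\qquad N'=\overline{\bigcup_{F\in\mathscr F'}F}.$$
If both pseudometrics are $J$-adapted and $N\cap N'$ is discrete, then $\hat d=\max\{d^{\mathscr F},d^{\mathscr F'}\}$ is a *$J$-adapted metric*. On the collections listed in [Ch1], examples include the Hofer metric $d_H$ and the spectral metric $\gamma$, both with empty families, and the shadow metrics of [BCS].

**Phases.** Suppose that $2c_1(M)=0$, and fix a trivialization of $(\det_{\mathbb C}TM)^{\otimes2}$. A graded Lagrangian submanifold [Se] has a phase $\theta_L:L\to\mathbb R$. It is normalized so that the plane $\bigoplus e^{i\alpha_j}\mathbb R\subset\mathbb C^n$ has phase $\sum\alpha_j$ modulo $\pi$. For $\varepsilon,\rho\in(0,1]$, we call $L$ *$(\varepsilon,\rho)$-calibrated* if
$$|\theta_L(x)-\theta_L(y)|\le\pi-\varepsilon\qquad\text{whenever } d_M(x,y)\le\rho .$$
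This is a local form of the almost calibrated condition. It holds for every special Lagrangian submanifold, whatever its curvature.

### I.b. Convergence in Lagrangian spaces

Chassé's estimate is $\delta_H\le C\hat d^{\,1/2}$ for small $\hat d$, under uniform tameness and a bound on $\|B\|_\infty$. It underlies the later work [Ch2, Ch3]. Chassé and Leclercq [CL] replaced the bounds on one of the two submanifolds by the Lipschitz constant of a symplectomorphism relating them, keeping the exponent $1/2$. Our first result weakens the hypotheses and improves the exponent.

**Theorem A.** *Let $n<p\le\infty$, and let $\hat d$ be a $J$-adapted metric.*

1. *If $L_k\in\mathscr L^\star_{p,\Lambda}$ converges to $L_0\in\mathscr L^\star$ for $\hat d$, then it converges to $L_0$ for $\delta_H$.*
2. *Suppose that $d_M(N,N')>0$, which includes the case of empty families. There are $C,R>0$ such that all $L,L'\in\mathscr L^\star_{p,\Lambda}$ with $\hat d(L,L')<R$ satisfy*
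$$\delta_H(L,L')\le C\,\hat d(L,L')^{\frac{2p-n}{3p-n}}.$$

*The exponent, read as $2/3$ for $p=\infty$, is optimal for every $n$ and $p$.*

The case $p=\infty$ of part 1 is the statement conjectured by Cornea. When $N$ and $N'$ meet, we do not obtain this rate in general. We prove a pointwise estimate for all families (Theorem 1), which recovers the rate for tame submanifolds and finite transverse families (Remark 1).

For $p=\infty$, the constant can be determined as well.

**Theorem B.** *Let $d$ be $J$-adapted with $\mathscr F=\emptyset$. There are $C,R>0$ such that all $L,L'\in\mathscr L^\star_{\infty,\Lambda}$ with $d=d(L,L')<R$ satisfy*
$$\delta_H(L,L')^3\le\tfrac9{16}\left(\Lambda+Cd^{1/3}\right)d^2 .$$
*The constant $9/16$ is optimal in every dimension.*

In the exact graded setting, no curvature bound is needed.

**Theorem C.** *Let $M$ be a Liouville manifold with $2c_1(M)=0$, and let $W\subset M$ be compact. There is $c>0$ with the following property. If $L$ is exact and $(\varepsilon,\rho)$-calibrated, and $L'$ is Hamiltonian isotopic to $L$, then*
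$$d_H(L,L')\ge\gamma(L,L')\ge c\,\varepsilon\min\{\rho,d_M(x,L')\}^2\qquad\text{for all }x\in L\cap W.$$
*In particular, within a Hamiltonian isotopy class, $\gamma$-convergence of exact $(\varepsilon,\rho)$-calibrated submanifolds implies Hausdorff convergence. The powers of $\varepsilon$ and of the distance are optimal, and the convergence statement fails for $\varepsilon=0$.*

The mean curvature controls the derivative of the phase. Theorem C therefore suggests that a bound on $H_L$ might be enough in Theorem A. It is not, and the range of $p$ cannot be enlarged either.

**Theorem D.** *In each case below, there are Lagrangian submanifolds $L_k$ of bounded volume, contained in a fixed compact set and Hamiltonian isotopic to $L_0$, with $d_H(L_k,L_0)\to0$ and $\inf_k\delta_H(L_k,L_0)>0$.*

1. *$M$ and $L_0$ are arbitrary, and $\sup_k\int_{L_k}|B_{L_k}|^n<\infty$.*
2. *$n\ge2$ is arbitrary, $L_0$ is a sphere in a suitable Liouville manifold $(M^{2n},J)$, and $\sup_k\|H_{L_k}\|_\infty<\infty$.*

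The proofs rest on the following ideas.

- A thin holomorphic strip resembles a gradient line of a function $f$, as in [Fl]. Its width corresponds to $|df|$, its area to the drop of $f$, and the curvature to $d^3f$. Theorems A and B are the analogues for strips of the Landau–Kolmogorov interpolation inequalities.
- A bound on the phase restricts the degrees of Floer generators. This observation of Thomas and Yau [TY] was used by Li [Li] to estimate the Hausdorff distance to a submanifold of small phase and bounded geometry. Here we use it to show that a spectral invariant is semiconvex along Hamiltonian flows.
- Two nearly parallel sheets can be created at small Hofer cost. In Theorem D, the fold joining them is concentrated near a point, where it can even be turned into a Lawlor neck [Law].

### I.c. Structure of the paper

Sections II, III and IV prove the estimates of Theorems A, B and C, respectively. Section V proves the optimality claims and Theorem D.

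## II. The general estimate

Fix $p>n$ and put $\mu=1-n/p\in(0,1]$. In this section and the next, $C$ and $c$ are positive constants depending only on $(M,\omega,J)$, $p$ and $\Lambda$. They may change from line to line. We deduce Theorem A from the following statement.

**Theorem 1.** *Let $d^{\mathscr F}$ be $J$-adapted, let $L,L'\in\mathscr L^\star_{p,\Lambda}$, and let $x\in L$. For $0<r\le\min\{1,d_M(x,N)\}$,*
$$\min\{1,d_M(x,L'\cup N)\}\le C\left(\frac{d^{\mathscr F}(L,L')}{r}+r^{1+\mu}\right).$$

### II.a. Curves with boundary on a sheet

Tameness can be avoided because a connected piece of boundary inside a small ball stays on one sheet. The first lemma is the graph representation of Langer [Lan]; see also [Br].

**Lemma 1.** *There is $r_1>0$ with the following property. Let $\|B_L\|_p\le\Lambda$, let $r\le r_1$, and let $Y\subseteq L\cap B(r)$ be connected. Then there are a Lagrangian subspace $P\subset\mathbb C^n$ and a smooth map $\psi:B(r)\to\mathbb C^n$ with*
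$$|\psi|\le Cr,\qquad|d\psi|\le Cr^\mu,\qquad z-\psi(z)\in P\quad\text{for all }z\in Y .$$
*Moreover, $L$ has diameter at least $r_1$ in $M$.*

*Proof.* Take $y\in Y$ and $P=T_yL$. Consider the largest $R\le r_2$ for which a neighbourhood of $y$ in $L$ is a graph
$$\{y+a+v(a):a\in P,\ |a|<R\},\qquad v(a)\in P^\perp,\quad|dv|\le1.$$
Here $r_2$ is a small constant. The graph lies in the intrinsic unit ball about $y$, and $|d^2v|\le C(1+|B_L|)$ on it. Morrey's inequality gives $|dv(a)|\le C|a|^\mu$, which is at most $1/2$ if $r_2$ is small. Since $L$ is closed, the graph could be continued if $R<r_2$. Hence $R=r_2$.

Put $r_1=r_2/3$. The graph meets $L\cap B(r)$ in an open and closed subset, so it contains $Y$. Take $\psi(z)=y+v(\pi_P(z-y))$, where $\pi_P$ is the orthogonal projection. ∎

Let $\mathbb H$ be the closed upper half-plane, and let $D_\rho(z)=\{z'\in\mathbb H:|z'-z|\le\rho\}$.

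**Lemma 2.** *There is $\hbar>0$ with the following property. Let $\|B_L\|_p\le\Lambda$ and $z_0\in\mathbb H$. Let $u:D_1(z_0)\to M$ be $J$-holomorphic of area $E\le\hbar$, with $u(D_1(z_0)\cap\mathbb R)\subset L$. Then*
$$d_M(u(z),u(z_0))\le C|z-z_0|^{1/2}\sqrt E\qquad\text{on }D_{1/4}(z_0).$$

*Proof.* Suppose first that $u(D_\rho(z))\subset B(r_1)$ in the chart centred at $u(z)$. We claim that
$$d_M(u(z'),u(z))\le C\left(|z'-z|/\rho\right)^{1/2}\sqrt E\qquad\text{on }D_{\rho/2}(z).\tag{1}$$
Apply Lemma 1 to $Y=u(D_\rho(z)\cap\mathbb R)$, taking $\psi=0$ if $Y$ is empty. After a unitary change of coordinates, $w=u-\psi(u)$ has real boundary values. By reflection, it extends to a Lipschitz map on the full disk with $|\bar\partial w|\le Cr_1^\mu|dw|$.

The rest of the claim is a standard elliptic argument (cf. [Si]). Rescale to $\rho=1$, subtract from $w$ its mean, and take a cutoff $\chi$ equal to $1$ on the disk of radius $1/2$. The Calderón–Zygmund inequality gives
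$$\|d(\chi w)\|_{L^4}\le C\|\bar\partial(\chi w)\|_{L^4}\le Cr_1^\mu\|d(\chi w)\|_{L^4}+C\|w\|_{L^4}.$$
After decreasing $r_1$, the first term on the right is absorbed. The second is at most $C\sqrt E$ by the Sobolev–Poincaré inequality. Morrey's inequality then gives (1).

To remove the assumption on the image, set
$$m(\sigma)=\sup\{d_M(u(z),u(z')):|z'-z|\le\sigma(1-|z-z_0|)\}.$$
For $\sigma\le1/8$, cutting a segment into eight equal parts shows that $m(4\sigma)\le8m(\sigma)$. If also $m(\sigma)\le r_1/16$, then $m(4\sigma)\le r_1/2$. So (1) applies and gives $m(2\sigma)\le C\sqrt\hbar$, which is at most $r_1/16$ for small $\hbar$.

Since $m(\sigma)\to0$ as $\sigma\to0$, induction over dyadic $\sigma$ yields $m(1/2)\le r_1/2$. Now apply (1) to $D_{1/2}(z_0)$. ∎

### II.b. The width of a polygon

**Proposition 1.** *Let $\|B_L\|_p,\|B_{L'}\|_p\le\Lambda$, and let $N\subset M$ be closed. Let $u$ be a nonconstant polygon of area $E$. Suppose that one side lies on $L$ and passes through $x$, that at most one other side lies on $L'$, and that all remaining sides lie in $N$. Then, for $0<r\le\min\{1,d_M(x,N)\}$,*
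$$\min\{1,d_M(x,L'\cup N)\}\le C\left(E/r+r^{1+\mu}\right).$$

*Proof.* We may assume that $E\le\hbar$. After multiplying $r$ by a small constant, we may also assume that $2r\le r_1$ and that $B(2r)$ misses $N$, in the chart centred at $x$.

*Step 1: a first bound.* The polygon has at least two punctures. Otherwise it defines a map $(\mathbb H,\mathbb R)\to(M,L)$, and Lemma 2, applied on arbitrarily large half-disks, shows that this map is constant.

We may therefore take the domain to be $\mathbb R\times[0,1]$ with finitely many punctures on the top edge. The side on $L$ is the bottom edge, and $u(0,0)=x$. For $k\in\mathbb R$, let $E_k$ be the area of $u$ over $[k-1,k+2]$. Lemma 2 gives
$$\operatorname{diam}u([k,k+1]\times\{0\})\le C\sqrt{E_k}.\tag{2}$$
The area equals $\iint|u_t|^2$. Hence each interval $[k,k+1]$ contains an $s$ such that $(s,1)$ is not a puncture and $u(s,\cdot)$ has length at most $\sqrt{E_k}$. Call such an $s$ *good*. It follows that
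$$d_M(x,L'\cup N)\le C\sqrt{E_0}.\tag{3}$$
This proves the proposition if $r\le K\sqrt E$, for any fixed $K$. From now on, $r>K\sqrt E$ with $K$ large.

*Step 2: a linear equation.* Let $(a,b)\ni0$ be the largest interval on which $u(s,0)\in B(r)$. It may be unbounded. By (2),
$$\min\{-a,b\}\ge T:=cr/\sqrt E\ge10.$$
For good $s\in[a-4,b+4]$, the point $u(s,1)$ lies in $B(2r)$. Thus $(s,1)$ belongs to the side on $L'$. That side is an interval, so it contains $(a-3,b+3)\times\{1\}$. Lemma 2 now applies around every point of $\Sigma=(a-2,b+2)\times[0,1]$. It gives $d_M(u(s,t),u(s,0))\le C\sqrt E$, and so $u(\Sigma)\subset B(2r)$.

Lemma 1, applied to the images of the two edges of $\Sigma$, provides $(P_0,\psi_0)$ and $(P_1,\psi_1)$. Set
$$w=u-(1-t)\psi_0(u)-t\psi_1(u).$$
Then $w(s,j)\in P_j$ for $j=0,1$, we have $|w|\le Cr$, and $|w_s|$ is comparable to $|u_s|$. Since $|J-i|\le Cr$ on $B(2r)$,
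$$w_s+iw_t=G_0+G,\qquad G_0=i(\psi_0(0)-\psi_1(0)),\qquad|G|\le Cr^\mu(r+|du|).$$
As $\sqrt E\le r$, the $L^2$ norm of $G$ on each unit square in $\Sigma$ is at most $\eta:=Cr^{1+\mu}$.

Choose a unitary basis $(e_j)$ in which $P_0=\mathbb R^n$ and $P_1=\bigoplus e^{i\alpha_j}\mathbb R$, with $|\alpha_j|\le\pi/2$. With these boundary conditions, $A=-i\partial_t$ is self-adjoint on the real Hilbert space $L^2([0,1],\mathbb C^n)$. It has the orthonormal eigenbasis $e^{i(\alpha_j+\pi l)t}e_j$, $l\in\mathbb Z$, with eigenvalues $\alpha_j+\pi l$. Our equation reads
$$w_s-Aw=G_0+G.$$

*Step 3: the modes $l\ne0$.* Let $\perp$ denote the projection onto these modes, on which $|A|\ge\pi/2$. The function $\tilde w=w^\perp+A^{-1}G_0^\perp$ satisfies
$$\tilde w_s-A\tilde w=G^\perp,\qquad\|\tilde w(s,\cdot)\|_{L^2}\le Cr.$$
On $[-T,T]$, put $\chi=e^{-|s|}-e^{-T}$ and $\phi=\chi\tilde w$. Then $\phi$ vanishes at $\pm T$, and $|\chi'|=\chi+e^{-T}$. In the norm of $L^2([-T,T]\times[0,1])$, self-adjointness gives
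$$\left(\|\phi_s\|^2+\|A\phi\|^2\right)^{1/2}=\|\phi_s-A\phi\|\le C\eta+\|\phi\|+Cr\sqrt T e^{-T}.$$
The term $\|\phi\|\le\frac2\pi\|A\phi\|$ is absorbed, and $r\sqrt Te^{-T}\le Cr/T^2\le CE/r$. On $[-1,2]$ we have $\chi\ge c$ and $|\chi'|\le2\chi$. Therefore
$$\|w^\perp_s\|_{L^2([-1,2]\times[0,1])}\le C(\eta+E/r).\tag{4}$$

*Step 4: the modes $l=0$.* Let $\beta(s)$ be the coefficient of $w$ along one of these $n$ modes, and let $\alpha$ be its eigenvalue. Then
$$\beta'=v+f,\qquad v=\alpha\beta+\text{const},\qquad v'=\alpha(v+f),$$
where $f$ has $L^2$ norm at most $\eta$ on unit intervals. We claim that $|v(0)|\le C(\eta+E/r)$.

Reversing $s$ and the sign of $\beta$ if needed, assume that $\alpha\ge0$ and $v(0)\ge8\eta$. For $0\le s<b+1$,
$$e^{-\alpha s}v(s)\ge v(0)-\eta\sum_{k\ge0}\alpha e^{-\alpha k}\ge v(0)-3\eta .$$
So $\beta(k+1)-\beta(k)\ge v(0)/2$ for every integer $0\le k<b$. This implies $\sqrt{E_k}\ge c\,v(0)$ for these $k$. Since $E$ is finite, so is $b$, and $|u(b,0)|=r$. By (2),
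$$r\le C\sum_{0\le k<b}\sqrt{E_k}\le\frac C{v(0)}\sum_{0\le k<b}E_k\le\frac{CE}{v(0)}.$$
This proves the claim.

Gronwall's lemma now gives $\|\beta'\|_{L^2([-1,2])}\le C(\eta+E/r)$. Together with (4), this yields $\sqrt{E_0}\le C(\eta+E/r)$. We conclude by (3). ∎

### II.c. Proof of Theorems 1 and A

For Theorem 1, use $C^\infty$-small perturbations in the definition of a $J$-adapted pseudometric. The perturbations of $L$ and $L'$ satisfy $\|B\|_p\le\Lambda+1$. Apply Proposition 1, with radius $r/2$, to polygons through points tending to $x$. Then let the perturbations and $\delta$ tend to zero.

For part 2 of Theorem A, let $\rho=\min\{1,d_M(N,N')/2\}$. Each $x\in L$ is at distance at least $\rho$ from one of $N$ and $N'$, say from $N$. Take $r=\hat d(L,L')^{1/(2+\mu)}$, or let $r\to0$ if $\hat d(L,L')=0$. When $\hat d(L,L')$ is small, Theorem 1 gives
$$d_M(x,L'\cup N)\le Cr^{1+\mu}<\rho.$$
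The left side is therefore $d_M(x,L')$. The roles of $L$ and $L'$ are symmetric, and $\frac{1+\mu}{2+\mu}=\frac{2p-n}{3p-n}$.

For part 1, enlarge $\Lambda$ so that $L_0\in\mathscr L^\star_{p,\Lambda}$. For $K,K'\in\mathscr L^\star_{p,\Lambda}$ at small distance $\hat d$, and $x\in K$, we have
$$\max\{d_M(x,K'\cup N),\,d_M(x,K'\cup N')\}\le C\hat d^{\,1/2}.\tag{5}$$
Indeed, for each family, either Theorem 1 applies with $r=\hat d^{\,1/2}$ or the bound is trivial.

Suppose that $\hat d(K_k,K_k')\to0$ and that points $x_k\in K_k$ stay in a compact set. We claim that $d_M(x_k,K'_k)\to0$. Otherwise $d_M(x_k,K_k')\ge\sigma$ along a subsequence, with $0<\sigma<r_1$. By the diameter bound of Lemma 1, $K_k$ contains an arc from $x_k$ to the boundary of the metric ball of radius $\sigma/2$ about $x_k$, lying in that closed ball. A subsequence of these arcs converges to a connected compact set with more than one point. By (5), this set lies in $N\cap N'$, a contradiction.

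Taking $(K_k,K'_k)=(L_0,L_k)$ shows that $\sup_{L_0}d_M(\cdot,L_k)\to0$. If infinitely many $L_k$ left the $\sigma$-neighbourhood of $L_0$, then by connectedness they would eventually contain points at distance exactly $\sigma$ from $L_0$. This contradicts the claim for $(L_k,L_0)$. ∎

**Remark 1.** Suppose that the families are finite, and that each member of $\mathscr F$ is transverse to each member of $\mathscr F'$. Let $r=\hat d(L,L')^{1/(2+\mu)}$ be small. A point of $L$ at distance at least $r$ from the finite set $N\cap N'$ is at distance at least $cr$ from $N$ or from $N'$. By Theorem 1, it is within $Cr^{1+\mu}$ of $L'$.

Any other $x\in L$ is, up to $O(r^{1+\mu})$, the midpoint of two such points on its sheet, at distance $O(r)$ from $x$. If $L'$ is $\varepsilon$-tame, the two corresponding points of $L'$ lie on one sheet. Their midpoint is then within $O(r^{1+\mu})$ of $L'$. So the estimate of Theorem A also holds for these families on uniformly tame collections.

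## III. The optimal constant

When $\mathscr F=\emptyset$, polygons of small area are strips, by Step 1 of Proposition 1. The perturbation argument of Section II.c increases $\Lambda$ by an arbitrarily small amount. It therefore reduces the estimate of Theorem B to the following statement.

**Theorem 2.** *Let $L,L'$ be transverse, with $|B_L|,|B_{L'}|\le\Lambda$. Let $u:\mathbb R\times[0,1]\to M$ be a $J$-holomorphic strip between them, of area $E\le c$. Then the length $\ell$ of each path $u(s,\cdot)$ satisfies*
$$\ell^3\le\tfrac9{16}(\Lambda+CE^{1/3})E^2.$$

We start from the second-derivative computation used to prove exponential decay [RS], and use it in logarithmic form, as in [AN].

*Proof.* We may assume that $u$ is nonconstant. Let $\xi=u_s$, and let $\|\cdot\|$ be the $L^2$ norm in $t$. Put $e=\|\xi\|^2$ and $w=\sqrt e$. Since $e\to0$ at both ends of the strip, $w$ attains a maximum $m$, and $\ell\le m$.

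*Step 1: a differential inequality.* For the Levi-Civita connection,
$$\nabla_t\xi=J\nabla_s\xi+(\nabla_\xi J)\xi,$$
and the last term is orthogonal to $\xi$ and $J\xi$. Hence $\frac12e'=\int_0^1\omega(\xi,\nabla_t\xi)\,dt$. Differentiate again, commute $\nabla_s$ and $\nabla_t$, and integrate by parts:
$$\tfrac12e''=2\|\nabla_s\xi\|^2+\big[\omega(\xi,\nabla_s\xi)\big]_{t=0}^{t=1}+O\left(\int_0^1\left(|\xi|^2|\nabla_s\xi|+|\xi|^4\right)dt\right).$$
The boundary conditions are Lagrangian. So on each edge $\omega(\xi,\nabla_s\xi)=\omega(\xi,B(\xi,\xi))$, which has absolute value at most $\Lambda|\xi|^3$.

Work on the component $I$ of $\{w>0\}$ containing a maximum point, and set
$$q=\|\nabla_s\xi\|/w,\qquad\nu=e'/(2e),\qquad D=q^2-\nu^2\ge0.$$
From $\partial_t|\xi|^2=2\langle\xi,J\nabla_s\xi\rangle$ we get $\max_t|\xi|^2\le w^2(1+2q)$. Therefore
$$\frac{e''}{2e}\ge2q^2-2\Lambda w(1+2q)^{3/2}-Cwq(1+2q)^{1/2}-Cw^2(1+2q).\tag{6}$$

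*Step 2: the exponent.* By Young's inequality, (6) implies $e''\ge-Cm^2(m+m^4)$ on $I$. So $e\ge m^2/2$ on an interval of length $c(m+m^4)^{-1/2}$. This gives $E=\int e\,ds\ge c\min\{m^{3/2},1\}$. For small $E$, it follows that
$$m\le CE^{2/3}.\tag{7}$$

*Step 3: the constant.* Since $\nu'=e''/(2e)-2\nu^2$, inequality (6) gives
$$\nu'\ge2D-2\Lambda w-Cw(w+q+q^2).$$
We have $q\le|\nu|+\sqrt D$ and $q^2=\nu^2+D$. As $m$ is small, the error terms involving $D$ are absorbed by $2D$, at the cost of a further $Cw^2$.

Introduce the parameter $\sigma$ with $d\sigma=w\,ds$, vanishing at the maximum point. Then $dw/d\sigma=\nu$, and
$$\frac{d\nu}{d\sigma}\ge-2\Lambda-C(m+|\nu|+\nu^2).\tag{8}$$
Put $\Lambda'=\Lambda+C'\sqrt m$ and $\sigma_0=\sqrt{m/\Lambda'}$. Here $C'$ is large, and $E$ is so small that $\Lambda'\le\Lambda+1$.

The function $\nu+2\Lambda'\sigma$ vanishes at $0$. At each of its zeros in $[0,\sigma_0]$ we have $|\nu|\le2\sqrt{(\Lambda+1)m}$, so its derivative there is positive by (8). It is therefore nonnegative on this range. Integrating, and arguing symmetrically for $\sigma\le0$, we obtain
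$$w\ge m-\Lambda'\sigma^2\qquad\text{for }|\sigma|\le\sigma_0.$$
Since $w\to0$ at the ends of $I$, the range of $\sigma$ contains $(-\sigma_0,\sigma_0)$. Hence
$$E\ge\int_{-\sigma_0}^{\sigma_0}w\,d\sigma\ge\frac43\,\frac{m^{3/2}}{\sqrt{\Lambda'}}.$$
Squaring and using (7) completes the proof. ∎

## IV. The almost calibrated case

### IV.a. Spectral invariants

Write $\omega=-d\lambda$ and $X_h=J\nabla h$. In this section, each Lagrangian submanifold $K$ carries a phase $\theta_K$ and a primitive $f_K$ of $\lambda|_K$. Along a Hamiltonian flow, the phase is transported continuously, and the primitive changes at the rate $\lambda(X_h)+h$.

Let $K$ be obtained from $L$ by a Hamiltonian isotopy. At a transverse intersection point $z$, choose a unitary basis in which $T_zL=\mathbb R^n$ and $T_zK=\bigoplus e^{-i\alpha_j}\mathbb R$, with $\alpha_j\in(0,\pi)$. The action and degree of $z$ are
$$\mathcal A(z)=f_K(z)-f_L(z),\qquad\deg z=n+\frac1\pi\Big(\theta_L(z)-\theta_K(z)-\sum_j\alpha_j\Big).\tag{9}$$
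If $K$ is the graph of a small $df$, these are the critical value and the Morse index of $f$.

When $K$ is transverse to $L$, the intersection points generate the Floer complex over $\mathbb Z_2$, whose homology is $H_*(L;\mathbb Z_2)$. The action of a chain is the largest action of its generators. Let $c(L,K)$ be the least action of a cycle representing the nonzero class of degree $n$. We use the following standard properties [Le, LZ, KS].

- The number $c(L,K)$ is independent of the almost complex structure and extends continuously to nontransverse pairs.
- It is unchanged when one Hamiltonian flow is applied to both entries.
- It equals $\max f$ if $K$ is the graph of a $C^1$-small $df$, with the corresponding primitive.
- One has $c(L,K)\le c(L,L')+c(L',K)$ and $\gamma(L,L')=c(L,L')+c(L',L)\le d_H(L,L')$.

### IV.b. Semiconvexity

**Proposition 2.** *Let $\varphi^t$ be the flow of a compactly supported function $h$, and let $K_t=\varphi^t(L)$ for $0\le t\le t_0$. Let $0<\kappa<\pi$. Suppose that $\theta_L-\theta_{K_t}<\pi-\kappa$ on $L\cap K_t$ for all such $t$. Then*
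$$t\longmapsto c(L,K_t)+\tfrac14\cot(\kappa/2)\,\|dh\|_\infty^2\,t^2$$
*is convex.*

*Proof.* Locally, the intersection points are the critical points of a one-parameter family of functions. By multijet transversality [Ce], an arbitrarily $C^\infty$-small perturbation of the Hamiltonian path $K_t$, including its starting point, has two properties:

- $K_t$ is transverse to $L$ except at finitely many times.
- At each exceptional time, there is a single nontransverse point, of birth–death type, and all intersection points have distinct actions.

The hypothesis on the phases is open, so it persists. The new Hamiltonian $h_t$ is close to $h$. Put
$$Q=\tfrac12\cot(\kappa/2)\max|dh_t|^2+\max|\partial_th_t|.$$
It suffices to show that $c(t)+Qt^2/2$ is locally convex, where $c(t)=c(L,K_t)$. Indeed, convexity passes to the limit as the perturbation is removed.

*Step 1: one generator.* Let $z(t)$ be a smooth family of transverse intersection points of degree $n$. Write $\dot z=X+v$, where $X=X_{h_t}$ and $v\in TK_t$. Differentiating the action gives $\dot{\mathcal A}=h_t(z)$. Since $dh_t=-\omega(X,\cdot)$,
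$$\ddot{\mathcal A}=\partial_th_t+\omega(v,\dot z).$$
In the basis used for (9), write $\dot z=(a_j)$ and $v=(b_je^{-i\alpha_j})$ with $a_j,b_j$ real. Then
$$\omega(v,\dot z)=\sum_ja_jb_j\sin\alpha_j,\qquad|X_j|^2=a_j^2+b_j^2-2a_jb_j\cos\alpha_j\ge-2a_jb_j(1+\cos\alpha_j).$$
Hence $\omega(v,\dot z)\ge-\frac12\sum_j\tan(\alpha_j/2)|X_j|^2$. Since $\deg z=n$, formula (9) gives $\sum\alpha_j<\pi-\kappa$. Thus $\ddot{\mathcal A}\ge-Q$.

*Step 2: transverse times.* By (9), no generator has degree greater than $n$. So there are no nonzero boundaries in degree $n$, and there is exactly one nonzero cycle $z_1+\dots+z_l$ of that degree.

Near a transverse time $t_1$, choose diffeomorphisms close to the identity which preserve $L$ and carry $K_{t_1}$ to $K_t$. They transport a regular almost complex structure to tame regular ones, and they identify the Floer complexes. Consequently
$$c(t)=\max_j\mathcal A(z_j(t))$$
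near $t_1$. A maximum of convex functions is convex, so Step 1 gives local convexity.

*Step 3: exceptional times.* Approach such a time $t_1$ from the side on which there are no intersections near the birth–death point. By continuity, $c(t_1)$ is the action of a transverse point $z$ of degree $n$. The actions at time $t_1$ are distinct, so $c(t)=\mathcal A(z(t))$ on both sides of $t_1$. Step 1 applies again. ∎

### IV.c. Proof of Theorem C

The constants now depend only on the geometry of $M$ near $W$. We may assume that $x\notin L'$. Let $r$ be a small constant multiple of $\min\{\rho,d_M(x,L')\}$. In the chart centred at $x$, the ball $B(r)$ then misses $L'$ and has diameter at most $\rho$.

Fix a smooth function $b:\mathbb C^n\to[0,1]$ supported in the unit ball, with $b(0)=1$. Let $h=\varepsilon r^2b(\cdot/r)$. Then $|X_h|\le C\varepsilon r$ and $|dX_h|\le C\varepsilon$. So, up to a fixed small time $t_0$, the flow changes the phase of each Lagrangian plane by less than $\varepsilon/2$.

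If $z=\varphi^t(y)\in L\cap K_t$, then $d_M(y,z)\le\rho$. Hence
$$\theta_L(z)-\theta_{K_t}(z)<\theta_L(z)-\theta_L(y)+\varepsilon/2\le\pi-\varepsilon/2,$$
and Proposition 2 applies with $\kappa=\varepsilon/2$.

As $t\to0$, the submanifold $K_t$ is the graph of $df_t$ with $f_t=th|_L+O(t^2)$. So $c(L,K_t)$ vanishes at $t=0$, with right derivative $\max_Lh=\varepsilon r^2$. Convexity gives
$$c(L,K_t)\ge\varepsilon r^2(t-Ct^2)\qquad\text{for }0\le t\le t_0.$$
On the other hand, the flow fixes $L'$ together with its phase and primitive. Therefore
$$c(L,K_t)\le c(L,L')+c(\varphi^tL',\varphi^tL)=\gamma(L,L').$$
A fixed small $t$ gives the estimate.

For the convergence statement, note that the limit $L_0$ is $(\varepsilon,\rho')$-calibrated for some $\rho'>0$. Apply the estimate to $(L_0,L_k)$ and to $(L_k,L_0)$, with $W$ a compact neighbourhood of $L_0$. Conclude by the connectedness of $L_k$, as in Section II.c. ∎

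## V. Extremal and badly-behaved sequences

We use the following standard bound. If $j_t$ is a Lagrangian isotopy with $\omega(\partial_tj_t,dj_t\,\cdot)=dh_t$, then its endpoints are at Hofer distance at most $\int\operatorname{osc}h_t\,dt$. We call this integral the *cost* of the isotopy. If the isotopy is obtained by rotational symmetry from an isotopy of plane curves, its cost is at most the area swept by those curves, counted with multiplicity.

### V.a. Optimality of the estimates

*Theorem A.* Take a Darboux chart in which $L_0=\mathbb R^n$, and a bump function $b$. Replace $L_0$ in this chart by the graph of $df_r$, where $f_r=r^{2+\mu}b(\cdot/r)$. The norm $\|d^3f_r\|_{L^p}$ is independent of $r$, so $\|B\|_p$ stays bounded. We have $d_H\le Cr^{2+\mu}$ and $\delta_H\ge cr^{1+\mu}$. Letting $r\to0$ excludes any larger exponent.

*Theorem B.* Work in the flat $T^*(\mathbb R^n/\mathbb Z^n)$, with $\Lambda>0$ and $\ell=1/(4k)$. Let $\phi(s)=\Lambda(\ell^2-s^2)$ on $[-\ell,\ell]$, extended by $\phi(s+2\ell)=-\phi(s)$. Mollify $\phi$ at a scale $o(\ell)$. The graphs of $\pm\frac12\phi(x_1)\,dx_1$ satisfy $|B|\le\Lambda$. As $k\to\infty$, their distances satisfy
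$$d_H\le(\tfrac43+o(1))\Lambda\ell^3,\qquad\delta_H=(1+o(1))\Lambda\ell^2.$$
Thus $\delta_H^3\ge(\frac9{16}-o(1))\Lambda d_H^2$.

*Theorem C.* In the same manifold, take the graph of $\delta\cos(2\pi kx_1)\,dx_1$, where $2\pi k\delta=\cot(\varepsilon/2)$. Its phase has oscillation $\pi-\varepsilon$. Its distances to the zero section satisfy $\delta_H=\delta$ and $d_H\le2\tan(\varepsilon/2)\,\delta^2$. This shows that both powers are optimal. Fixing $\delta$ and letting $k\to\infty$ gives the example of [Ch1], which rules out $\varepsilon=0$.

### V.b. The critical exponent

We prove part 1 of Theorem D. Take a Darboux chart in which $L_0=\mathbb R^n$. Let $\Gamma\subset\{\operatorname{Re}\zeta>0\}\cup\{0\}$ be an embedded curve which agrees with the positive real axis near $0$ and outside a small disk. Then
$$L_\Gamma=\{\zeta v:\zeta\in\Gamma,\ v\in S^{n-1}\}$$
is an embedded Lagrangian modification of $L_0$.

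Parametrize $\Gamma$ by arclength. The Euclidean volume element of $L_\Gamma$ is $|\zeta|^{n-1}ds\,dv$. Differentiating the parametrization twice gives, for the Euclidean metric,
$$|B|\le C\left(|\zeta''|+|\operatorname{Im}(\bar\zeta\zeta')|/|\zeta|^2\right).\tag{10}$$
Passing to $g_J$ replaces $|B|$ by at most $C(1+|B|)$.

Fix a small unit-speed loop $b:[0,\ell]\to\mathbb C$ from $0$ to $0$, otherwise embedded in the right half-plane. We require that it start and end along the rays of arguments $\pi/4$ and $-\pi/4$. We also require that it meet the positive real axis exactly in a segment $b([s_1,s_2])$, traversed from left to right.

Use normal coordinates $(s,y)$ along $b$. Near this segment, the real axis is a graph $y=g(s)$, with $g<0$ before $s_1$, $g=0$ on $[s_1,s_2]$, and $g>0$ after $s_2$. For small $r$, define a Z-shaped curve $\Gamma_r$ as follows.

1. Follow the real axis, pass to $y=g-2r$ by a fixed cutoff before $s_1$, and continue from $s_1$ along $y=-2r$ up to $s=\ell-10r$.
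2. Turn, and return along $y=0$ to $s=10r$.
3. Turn again, follow $y=2r$ up to $s_2$ and then $y=g+2r$, and rejoin the real axis by a fixed cutoff.

Both turns are copies of a fixed smooth U-turn scaled by $r$. The curve $\Gamma_r$ is embedded and has bounded length. Its curvature is bounded outside the turns.

On the turns, (10) is $O(1/r)$ over a volume $O(r^n)$. On the straight strands near the origin, $|\operatorname{Im}(\bar\zeta\zeta')|\le2r$. Hence
$$\int_{L_{\Gamma_r}}|B|^n\le C+C\int_r^\infty(r/s^2)^ns^{n-1}ds\le C .$$

To return to $L_0$, slide both turns along $b$ until they are at distance $r$ from each other in the middle of $[s_1,s_2]$. Straighten the resulting small Z to a graph by a rescaled fixed isotopy. Then interpolate linearly to $y=g$. The area swept is $O(r)$, so $d_H(L_{\Gamma_r},L_0)=O(r)$. However, $\Gamma_r$ contains $b([10r,\ell-10r])$, so the Hausdorff distance stays bounded below. ∎

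### V.c. Bounded mean curvature

Let $n\ge2$. We first describe a family of models for Polterovich's surgery [Po], using Lawlor's ansatz. Fix $\alpha_j\in(0,\pi)$ and $\Pi=\bigoplus e^{i\alpha_j}\mathbb R$. A *neck* is a set
$$\mathcal N=\{(z_1(s)v_1,\dots,z_n(s)v_n):s\in\mathbb R,\ v\in S^{n-1}\},\qquad z_j=w_j^{-1/2}\exp\Big(i\int_{-\infty}^smw_j\Big).\tag{11}$$
Here $m\ge0$ is smooth and is positive exactly on $(-1,1)$. The smooth functions $w_j>0$ tend to $0$ at infinity, satisfy $sw_j'<0$ for $|s|\ge1$, and are normalized by $\int mw_j=\alpha_j$.

**Lemma 3.** *A neck is an embedded Lagrangian cylinder equal to $\mathbb R^n\cup\Pi$ outside a compact set. Any two necks are isotopic through necks.*

*If $\sum\alpha_j=\pi$, there are necks $\mathcal N_\sigma$ equal to $\mathbb R^n\cup\Pi$ outside a fixed ball and of bounded volume inside it, with $\|H\|_\infty\to0$ and $\int m\to0$ as $\sigma\to0$.*

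*Proof.* Since $\operatorname{Im}(\bar z_jz_j')=m$ for all $j$, the form $\sum(x_jdy_j-y_jdx_j)$ pulls back to the closed form $m\,ds$. For $|s|<1$, this form is nonzero on $\partial_s$, and the argument modulo $\pi$ of any nonzero coordinate determines $s$. For $|s|\ge1$, we get nested ellipsoids in the two planes. This proves the first claim. For the second, interpolate $m$ and the $w_j$ linearly, and multiply each $w_j$ by a constant to restore the normalization.

Suppose that $\sum\alpha_j=\pi$. By [Law] (see also [Ha]), there are $a_j>0$ such that
$$w_j=(a_j^{-1}+s^2)^{-1},\qquad m=|s|\Big(\prod_j(1+a_js^2)-1\Big)^{-1/2}$$
satisfy $\int mw_j=\alpha_j$ and make (11) a minimal submanifold asymptotic to $\mathbb R^n\cup\Pi$.

Its rescaling by $\sigma$ has data $(\sigma^2/a_j+s^2)^{-1}$ and $\sigma m(s/\sigma)$. The latter is $O(\sigma)$ everywhere, and it is $O(\sigma^n)$ with its derivatives for $|s|\ge1/2$. Multiply it by a cutoff which equals $1$ on $[-\frac12,\frac12]$ and is positive exactly on $(-1,1)$. Then renormalize the $w_j$ by factors $1+O(\sigma^n)$.

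This multiplies $z_j$ by $1+\delta_j(s)$, where $|\delta_j^{(l)}|\le C\sigma^n(\sigma+|s|)^{-l}$ for $l\le2$. At the scale $\sigma+|s|$, the parametrization of the rescaled Lawlor neck is uniformly nondegenerate and bounded in $C^2$. The new mean curvature is therefore $O(\sigma^{n-1})$. ∎

*Proof of part 2 of Theorem D.*

*Step 1: a chain of three spheres.* Let $S=\mathbb R^n\cup\{\infty\}$ be the zero section of $T^*S^n$. Write $x=(x_1,x')=\rho v$ with $|v|=1$. The involution $\iota(x)=-x/\rho^2$ lifts to $T^*S^n$. A bar will denote the mirror image of a construction under $\iota$.

On $\{\rho\le5\}$, set
$$U=\chi_1(\rho)\rho^2k(v_1)+\chi_2(\rho),$$
with the following choices.

- The function $k$ is nonincreasing and equals $(1-v_1^2)/(2n)$ near $v_1=1$.
- The bump function $\chi_1$ is supported in $[\frac32,4]$. It rises monotonically to $1$ and equals $1$ on $[\frac74,\frac72]$.
- The function $\chi_2$ vanishes for $\rho\le3$. It then grows fast enough that $\partial_\rho U\ge0$ everywhere and $\partial_\rho U>0$ on $[4,5]$.

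Thus $U$ vanishes on $\{\rho\le\frac32\}$ and on the segment $[0,3]e_1$. Near $2e_1$, it equals $|x'|^2/(2n)$.

Continue the graph of $dU$ over $5\le\rho\le6$, with rotational symmetry and away from $S$, until it becomes the outward conormal of $\{\rho=6\}$. Attach Weinstein handles to a large disk bundle along the boundaries of this Lagrangian disk and of its mirror image. Let $M$ be the completion. The cores of the handles close the two disks into spheres.

Let $g_\tau=|x-\tau e_1|^2$ for $\tau\in[0,2]$. Let $\zeta(\rho)$ be a cutoff equal to $1$ for $\rho\le4$ and to $0$ for $\rho\ge\frac92$. Replacing $U$ by
$$f_\tau=U+\varepsilon\zeta g_\tau$$
gives spheres $A_\tau$ and $\bar A_\tau$. For small $\varepsilon>0$, they have two properties.

First, $A_\tau$ meets $S$ only at $\tau e_1$, and transversally. Indeed, $\partial_\rho f_\tau>0$ when $\rho\ge4$, and also for all $\rho>0$ when $\tau=0$. If $\tau>0$ and $0<\rho\le4$, then $f_\tau$ has negative derivative in $v_1$, so its critical points lie on $\mathbb Re_1$. On that axis, its derivative has the sign of $x_1-\tau$. Its Hessian at $\tau e_1$ is positive definite.

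Second, $A_\tau\cap\bar A_\tau=\emptyset$. We have $g_\tau\circ\iota=\tau^2+(1+2\tau x_1)/\rho^2$. With $q=\rho-1/\rho$,
$$\rho\,\partial_\rho(g_\tau-g_\tau\circ\iota)=2(q^2-\tau v_1q+2)>0.$$
So $\partial_\rho(f_\tau-f_\tau\circ\iota)>0$ on $\{\frac14\le\rho\le4\}$. Elsewhere, one sphere stays away from $S$ while the other is $O(\varepsilon)$-close to it.

*Step 2: adjusting the angles.* Near $o=(2e_1,0)$, use the canonical coordinates $z=x+iy=(z_1,z')$. Fix a $J$, cylindrical at infinity, which equals $i$ near $o$ and its mirror image near $\iota(o)$.

Near $o$, the sphere $A_\tau$ is the product of the line $y_1=2\varepsilon(x_1-\tau)$ with $e^{i\beta}\mathbb R^{n-1}$, where $\tan\beta=\frac1n+2\varepsilon$. Set
$$\alpha_1=\arctan2\varepsilon,\qquad\alpha_2=\dots=\alpha_n=\frac{\pi-\alpha_1}{n-1}>\beta.$$
Let $\Psi$ be the flow, for time $\alpha_2-\beta$, of the Hamiltonian $\chi(x_1)\kappa(|z'|^2/2)$. The functions $\chi$ and $\kappa$ have small supports and do not depend on $\varepsilon$. We require that $0\le\chi\le1$, that $\chi=1$ near $2$, that $\kappa(t)=t$ near $0$, and that $-\frac1{2\pi}\arctan\frac1n\le\kappa'\le1$. Cut the Hamiltonian off in $y_1$, away from the trajectories of $A_\tau$.

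The map $\Psi$ fixes $\{z'=0\}$ and rotates $z'$ by the angle $(\alpha_2-\beta)\chi\kappa'$. Put $A'_\tau=\Psi(A_\tau)$. Near $o$, points of $A_\tau$ and of $A_\tau'$ have $z'\in e^{i\psi}\mathbb R^{n-1}$ for some $0<\psi\le\pi-\alpha_1$. Consider the set
$$V=\{y'=-2\varepsilon tx'\text{ for some }t\in[0,1)\}.$$
Its points have $z'\in e^{i\psi}\mathbb R^{n-1}$ with $\pi-\alpha_1<\psi\le\pi$. Hence, near $o$,
$$A'_\tau\cap V=A_\tau\cap\{z'=0\}=A_\tau\cap V.\tag{12}$$
Both $S$ and $\bar A_\tau$ lie in $V$ there, the latter with $t=(1+2\tau x_1)/\rho^4\in(0,1)$. So $A'_\tau$ and $\bar A'_\tau$ retain the two properties of Step 1. Moreover, $S\cup A_2'$ coincides with $o+(\mathbb R^n\cup\Pi)$ near $o$, and $\sum\alpha_j=\pi$.

*Step 3: the sequence.* For $\varepsilon=0$, both twisted spheres contain the band $\{\frac23\le\rho\le\frac32\}\subset S$. Remove the disk $\{\rho<1\}\subset S$ from the first, and the disk $\{\rho>1\}\subset S$ from the second. The remaining pieces form a smooth embedded Lagrangian sphere $L_0$, which misses the point $0\in S$.

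For $\varepsilon>0$, let $L^\varepsilon$ be $A_2'\cup S\cup\bar A_2'$ with both double points replaced by the scaled neck $R\mathcal N_\sigma$. First choose $R$ so small that the modified regions fit in the flat neighbourhoods, avoid the third sphere, and have volume at most $1$. Then choose $\sigma$ so small that $|H|\le1$ on them and $R^2\int m\le\varepsilon$.

The three spheres depend smoothly on $\varepsilon\ge0$. So the submanifolds $L^\varepsilon$ have uniformly bounded volume and mean curvature. They all contain $0\in S$, so $\delta_H(L^\varepsilon,L_0)$ is bounded below.

*Step 4: the Hofer distance.* We construct a Lagrangian isotopy from $L^\varepsilon$ to $L_0$ of cost $O(\varepsilon)$. It is exact because $L^\varepsilon$ is simply connected.

First shrink the necks homothetically to a scale $\eta$, which may be arbitrarily small. This costs at most $R^2\int m\le\varepsilon$.

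Next decrease $\tau$ from $2$ to $0$. Carry the necks along in a smooth family of Darboux charts sending $(\mathbb R^n,\Pi)$ to $(S,A'_\tau)$, and in their mirror images. On the spheres, the generating functions have oscillation $O(\varepsilon)$, since $\partial_\tau f_\tau=O(\varepsilon)$. On the necks, their oscillation tends to zero with $\eta$. So the cost is $O(\varepsilon)$ for small $\eta$.

The group of germs of symplectomorphisms preserving both planes retracts onto $GL(n,\mathbb R)$, and necks are invariant under coordinate reflections. We may therefore assume that the final chart is a product of shears $(x_j,y_j)\mapsto(x_j+b_jy_j,y_j)$. Shears preserve $\operatorname{Im}(\bar z_jz_j')$, so they take necks to necks. By Lemma 3, we can then make both necks rotationally symmetric, at a cost which tends to zero with $\eta$.

Now consider the part formed by $S$, the necks, $A_0'$ over $\{\rho\le\frac32\}$, and $\bar A'_0$ over $\{\rho\ge\frac23\}$. It consists of the covectors $y\,d\rho$ with $(\rho,y)$ on a Z-shaped curve. The three strands of this curve are
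$$y=2\varepsilon\rho,\qquad y=0,\qquad y=-2\varepsilon\rho^{-3}.$$
Slide its two turns, between the adjacent strands, into the band $\frac23<\rho<\frac32$. Then straighten it there to a graph, by a fixed isotopy scaled by $\varepsilon$ in the $y$ direction. The area swept is $O(\varepsilon)$.

No self-intersection appears. Over $\{\rho\ge\frac32\}$, the moving turn has $y\le0$, so it misses $A_0$. Near $o$ it lies in $V$, so it also misses $A'_0$, by (12). The other turn is treated symmetrically.

Apart from the twists $\Psi$ and $\bar\Psi$, we now have a graph over $\{\frac15\le\rho\le5\}$. It is $O(\varepsilon)$-close to the graph of $d(U+U\circ\iota)$ and agrees with it near the boundary. Interpolate linearly between the two graphs, and change the time of the twists to its value at $\varepsilon=0$. This costs $O(\varepsilon)$ and ends at $L_0$. Hence $d_H(L^\varepsilon,L_0)=O(\varepsilon)$. ∎

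## References

- [AN] S. Agmon and L. Nirenberg, *Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space*, Comm. Pure Appl. Math. 20 (1967).
- [BCS] P. Biran, O. Cornea and E. Shelukhin, *Lagrangian shadows and triangulated categories*, Astérisque 426 (2021).
- [Br] P. Breuning, *Immersions with bounded second fundamental form*, arXiv:1201.4562.
- [Ce] J. Cerf, *La stratification naturelle des espaces de fonctions différentiables réelles et le théorème de la pseudo-isotopie*, Publ. Math. IHÉS 39 (1970).
- [Ch1] J.-P. Chassé, *Convergence and Riemannian bounds on Lagrangian submanifolds*, arXiv:2108.00555.
- [Ch2] J.-P. Chassé, *Hausdorff limits of submanifolds of symplectic and contact manifolds*, arXiv:2204.02468.
- [Ch3] J.-P. Chassé, *Lagrangian metric geometry with Riemannian bounds*, arXiv:2405.19144.
- [CL] J.-P. Chassé and R. Leclercq, *A Hölder-type inequality for the Hausdorff distance between Lagrangians*, arXiv:2308.16695.
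- [Fl] A. Floer, *Witten's complex and infinite-dimensional Morse theory*, J. Differential Geom. 30 (1989).
- [Ha] F. R. Harvey, *Spinors and calibrations*, Academic Press, 1990.
- [KS] A. Kislev and E. Shelukhin, *Bounds on spectral norms and barcodes*, Geom. Topol. 25 (2021).
- [Lan] J. Langer, *A compactness theorem for surfaces with $L_p$-bounded second fundamental form*, Math. Ann. 270 (1985).
- [Law] G. Lawlor, *The angle criterion*, Invent. Math. 95 (1989).
- [Le] R. Leclercq, *Spectral invariants in Lagrangian Floer theory*, J. Mod. Dyn. 2 (2008).
- [LZ] R. Leclercq and F. Zapolsky, *Spectral invariants for monotone Lagrangians*, arXiv:1505.07430.
- [Li] Y. Li, *Quantitative Thomas–Yau uniqueness*, arXiv:2207.08047.
- [Po] L. Polterovich, *The surgery of Lagrange submanifolds*, Geom. Funct. Anal. 1 (1991).
- [RS] J. Robbin and D. Salamon, *Asymptotic behaviour of holomorphic strips*, Ann. Inst. H. Poincaré Anal. Non Linéaire 18 (2001).
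- [Se] P. Seidel, *Graded Lagrangian submanifolds*, Bull. Soc. Math. France 128 (2000).
- [Si] J.-C. Sikorav, *Some properties of holomorphic curves in almost complex manifolds*, in Holomorphic curves in symplectic geometry, Birkhäuser, 1994.
- [TY] R. Thomas and S.-T. Yau, *Special Lagrangians, stable bundles and mean curvature flow*, Comm. Anal. Geom. 10 (2002).
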